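\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\St{\mathcal{S}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\title{Orthogonality, resolvents and regression characterizations in noncommutative probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the free Laha--Lukacs theorem for random variables of finite variance, in the form due to Ejsmont, Franz and Szpojankowski. It rests on one orthogonality relation, which is read off from the definition of freeness. No subordination theorem, cumulants or inversion of transforms are needed. The method also covers the monotone version of the theorem and two characterizations of the free Poisson and free binomial laws.
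\end{abstract}
\maketitle

\section{Introduction}

Regression characterizations go back to Laha and Lukacs \cite{LL}. They showed that independent $X$ and $Y$ are of Meixner type if, given $X+Y$, the mean of $X$ is linear and its variance is quadratic. Bo\.zejko and Bryc \cite{BB} found the free counterpart for bounded variables, and Ejsmont \cite{Ej} proved the converse. A dual problem for products was solved in \cite{SW1}. Ejsmont, Franz and Szpojankowski \cite[Theorem 3.1]{EFS} then extended the Bo\.zejko--Bryc theorem to variables of finite variance. Their proof has three stages. Biane's subordination theorem \cite{Bi} gives the law of $X+Y$, the summands are deduced to be bounded, and the cumulant argument of \cite{BB} is invoked to identify their laws.

Our aim is to prove the same theorem directly from the definition of freeness. Let $R=(z-X-Y)^{-1}$, let $f$ be a function of $X$ and let $g$ be a function of $Y$. The only consequence of freeness that we need is
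\begin{equation}\label{key}
\tau(R)\,\tau(fRg)=\tau(fR)\,\tau(Rg).
\end{equation}
We prove it by one orthogonal projection, and the argument applies to unbounded variables as it stands. Taking $g=Y$, one choice of $f$ gives a quadratic equation for the law of $X+Y$, and a second choice transfers that equation to $X$. This replaces all three stages.

The identity \eqref{key} is not itself new. For bounded variables it is the generating function form of a known fact: a Boolean cumulant vanishes if its first and last arguments come from different free algebras (see \cite{FMNS,JL} and \cite[Theorem 1.1]{LS2}). Its case $g=Y$ amounts to Biane's resolvent formula, for which \cite{LS1} gives a combinatorial approach. The subspace on which we project comes from Voiculescu's free product construction \cite{VDN}, and Lenczewski \cite{Le} used such subspaces to study subordination. Testing regressions against a resolvent is the idea of \cite{EFS}, and Boolean cumulants were applied to the dual problem in \cite{SW2}. What we add is the direct proof of \eqref{key} in $L^2$ and the short passage from it to the laws of the summands.

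We also derive the three companion theorems of \cite{EFS}. For these we quote standard facts on the $S$-transform and on monotone convolution. The state is tracial everywhere except in the monotone case.

Section 2 contains the prerequisites and the lemmas. In Section 3 we state the theorems and then prove them. The whole proof of the main theorem consists of Lemma \ref{meixner}, Lemma \ref{factor} and Subsection \ref{mainproof}.

\section{Prerequisites on free and monotone probability}

\subsection{Free probability}

Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Random variables are self-adjoint elements of the $*$-algebra of operators affiliated with $\A$. A variable is non-degenerate if it is not a scalar. We use the usual spaces $L^1(\A)$ and $L^2(\A)$, with $\<x,y\>=\tau(y^*x)$ and $\|xu\|_2\le\|x\|_2\|u\|$ for $u\in\A$.

Let $\B_1,\B_2$ be von Neumann subalgebras. A \emph{reduced word} is a product $w_1\cdots w_n$, $n\ge1$, of elements of trace zero taken alternately from $\B_1$ and $\B_2$. The subalgebras are \emph{free} if every reduced word has trace zero. Random variables are free if their spectral projections generate free subalgebras.

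For $Z\in L^1(\A)$ and a random variable $S$, the conditional expectation $\tau(Z|S)$ is the integrable function of $S$ that satisfies $\tau(Zh(S))=\tau(\tau(Z|S)h(S))$ for all bounded Borel $h$. We write $\operatorname{Var}(X|S)=\tau(X^2|S)-\tau(X|S)^2$.

\subsection{Analytical tools}

The Cauchy transform of a probability measure $\mu$ on $\R$ is $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$, $z\in\C^+$. It determines $\mu$, has negative imaginary part, and satisfies $iyG_\mu(iy)\to1$ as $y\to\infty$. We write $G_X$ when $\mu$ is the law of $X$.

\medskip
\noindent\textbf{Free Meixner distribution.}
For $a\in\R$ and $b\ge-1$ the law $\mu_{a,b}$ is defined by
\begin{equation}\label{Gab}
G_{\mu_{a,b}}(z)=\frac{(1+2b)z+a-\sqrt{(z-a)^2-4(1+b)}}{2(bz^2+az+1)},
\end{equation}
where the root is analytic on $\C^+$ and asymptotic to $z$ at infinity \cite{BB}. We shall recognize it by the following form of its quadratic equation.

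\begin{lemm}\label{meixner}
Let $a,b\in\R$, $G=G_\mu$ and $t=z-1/G$. If
\begin{equation}\label{quad}
t=G\,(1+at+bt^2)
\end{equation}
on a set with an accumulation point in $\C^+$, then $b\ge-1$ and $\mu=\mu_{a,b}$.
\end{lemm}

\begin{proof}
By the identity theorem \eqref{quad} holds on $\C^+$. Multiplying it by $1/G=z-t$ gives $(1+b)t^2-(z-a)t+1=0$. So $\rho=z-a-2(1+b)t$ is an analytic square root of $(z-a)^2-4(1+b)$, and $\rho(iy)/iy\to1$. This excludes $b<-1$, since the radicand would then have a simple zero in $\C^+$. The quadratic also gives $((1+2b)z+a-\rho)(z-t)=2(bz^2+az+1)$, which is \eqref{Gab}.
\end{proof}

\noindent\textbf{Free Poisson and free binomial distributions.}
These are needed only for Theorems \ref{dual} and \ref{beta}. For a positive variable $V\ne0$ and $z<0$ put $\psi_V(z)=\tau((1-zV)^{-1})-1$. The $S$-transform is defined on an interval $(-\varepsilon,0)$ by
\[
\St_V(\psi_V(z))=\frac{z\,(1+\psi_V(z))}{\psi_V(z)}.
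\]
It determines the law of $V$. For free positive $U,V\neq0$ we have $\St_{V^{1/2}UV^{1/2}}=\St_U\St_V$ near $0$ \cite{BV}.

The free Poisson law $\nu(\lambda,\alpha)$, $\lambda,\alpha>0$, has $S$-transform $1/(\alpha\lambda+\alpha w)$ and mass $\max(0,1-\lambda)$ at $0$. The free binomial law $\beta(\sigma,\theta)$, with $\sigma,\theta>0$ and $\sigma+\theta\ge1$, has $S$-transform $1+\theta/(\sigma+w)$; see \cite{SW1}. We include the boundary case $\sigma+\theta=1$, a Bernoulli law. A law on $[0,1]$ with this transform has mean $m=\sigma/(\sigma+\theta)$ and variance $m(1-m)/(\sigma+\theta)$, so for such a law $\sigma+\theta\ge1$ is automatic.

\subsection{Complementary facts}

The next lemma is the only place where the proof of the main theorem uses freeness.

\begin{lemm}\label{factor}
Let $\B_1,\B_2$ be free, and let $X\in L^2(\B_1)$ and $Y\in L^2(\B_2)$ be self-adjoint. For $z\in\C^+$ put $R=(z-X-Y)^{-1}$. Then \eqref{key} holds for all $f\in L^2(\B_1)$ and $g\in L^2(\B_2)$.
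\end{lemm}

\begin{proof}
Let $M\subset L^2(\A)$ be the closed span of the reduced words whose last letter lies in $\B_2$. By freeness $M\perp1$. Put $N=M\oplus\C1$. Multiplying such a word on the left and centering its new first letter shows that
\[
\B_1M\subset M,\qquad \B_2M\subset N.
\]

Since $R$ is bounded, both sides of \eqref{key} are $L^2$-continuous in $f$ and $g$, so we may take $f$ and $g$ bounded. Put $s=\tau(Rg)/\tau(R)$ and $u=R(g-s)$. Then $u$ is bounded and $\tau(u)=0$. Write $u=m+v$ with $m\in M$ and $v\perp M$. As $\tau(v)=0$, we have $v\perp N$.

If $h\in\B_1\cup\B_2$ is self-adjoint, then $hm\in N$, so $\<hu,v\>=\<hv,v\>$ is real. Because $u$ is bounded, $\<hu,v\>$ is $L^2$-continuous in $h$. Hence $\<Xu,v\>$ and $\<Yu,v\>$ are real as well. Pairing $(z-X-Y)u=g-s\in N$ with $v$ gives
\[
z\|v\|_2^2=\<Xu,v\>+\<Yu,v\>\in\R,
\]
so $v=0$. Thus $fu=fm\in M$ and $\tau(fu)=0$, which is \eqref{key}.
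\end{proof}

For Theorems \ref{dual} and \ref{beta} we need the following consequence. It is Biane's multiplicative formula \cite{Bi} on the negative half-line.

\begin{lemm}\label{mult}
Let $U,V\ne0$ be free and positive, with $\tau(V)<\infty$. For $z<0$ put
\[
W=V^{1/2}UV^{1/2},\quad K=(1-zW)^{-1},\quad\psi=\tau(K)-1,\quad\kappa=\tau(VK),\quad F=\psi/\kappa<0.
\]
Then $\tau(h(V)K)=\tau\big(h(V)(1-FV)^{-1}\big)$ for every Borel function $h\ge0$.
\end{lemm}

\begin{proof}
Suppose first that $U$, $V$ and $V^{-1}$ are bounded. Apply Lemma \ref{factor} to $V^{-1}$ and $-zU$, and let the spectral parameter tend to $0$. This gives \eqref{key} for $R=(V^{-1}-zU)^{-1}=V^{1/2}KV^{1/2}$. Take $g=zU$ and let $f$ be a bounded function of $V$. Since $\tau(fRg)=z\tau(fKW)=\tau(f(K-1))$, we get
\begin{equation}\label{multid}
\tau(VK)\,\tau(f(K-1))=\tau(fVK)\,\tau(K-1).
\end{equation}

In general, apply \eqref{multid} to $U_n=\min(U,n)$ and $V_n=\max(\min(V,n),1/n)$, keeping $f$ fixed. Then $V_n\to V$ in $L^1$. Sums and products are continuous for convergence in measure \cite{Ne}, so $K_n-K=zK_n(W_n-W)K\to0$ in measure. As $\|K_n\|\le1$, the convergence is also weak$^*$, and \eqref{multid} passes to the limit.

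Now \eqref{multid} says that $\tau(f(1-FV)K)=\tau(f)$. Take $f=h(V)(1-FV)^{-1}$ for bounded $h$, and then use monotone convergence.
\end{proof}

In this setting write $k_j=\tau(W^jK)$, so that $\psi=zk_1=k_0-1$. The case $h=1$ gives $\psi_V(F)=\psi=\psi_W(z)$. Therefore
\begin{equation}\label{Svalues}
\St_W(\psi)=k_0/k_1,\qquad \St_V(\psi)=k_0/\kappa ,
\end{equation}
and $\psi$ fills an interval $(-\varepsilon,0)$ as $z$ varies. If $m=\tau(W)<\infty$, then $k_1=m+zk_2$, and so
\begin{equation}\label{CS}
k_1-mk_0=z\,(k_0k_2-k_1^2).
\end{equation}
By Cauchy--Schwarz, $k_0k_2-k_1^2\ge0$, with strict inequality if $W$ is non-degenerate.

\subsection{Monotone independence}\label{monosetting}

Here $X,Y$ are self-adjoint operators on a Hilbert space, and $\Omega$ is a unit vector that lies in both domains and is cyclic for the pair. We put $\phi(A)=\<A\Omega,\Omega\>$ and read $\phi(XAY)$ as $\<AY\Omega,X\Omega\>$. The pair is monotonically independent if, for bounded continuous functions vanishing at $0$,
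\begin{align*}
f_1(X)g(Y)f_2(X)&=\phi(g(Y))\,f_1(X)f_2(X),\\
\phi\big(g_1(Y)f(X)g_2(Y)\big)&=\phi(g_1(Y))\,\phi(f(X))\,\phi(g_2(Y)),
\end{align*}
where $g_1$ or $g_2$ may be omitted. By linearity the second rule extends to all bounded continuous $g_1,g_2$. Computing $\|f(X)g(Y)\Omega\|^2$ with it, for $f(x)=x/(1+x^2)$, shows that
\begin{equation}\label{kill}
\phi(g(Y))=0\quad\Longrightarrow\quad g(Y)\Omega\in\ker X
\end{equation}
for bounded continuous $g$. We quote Muraki's formula in the form proved by Franz \cite{Fr}: $X+Y$ is essentially self-adjoint, and its closure $S$ satisfies $G_S=G_X\circ(1/G_Y)$.

\section{The main results and proofs of the theorems}

The first theorem is our main concern. It is \cite[Theorem 3.1]{EFS}, and for bounded variables it is due to \cite{BB}.

\begin{theo}\label{main}
Let $X,Y$ be free random variables with $\tau(X)=\tau(Y)=0$ and $\tau(X^2+Y^2)=1$, and put $S=X+Y$. Let $\alpha,\beta>0$ with $\alpha+\beta=1$, and let $a,b\in\R$ with $b\neq-1$. Suppose that
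\begin{align}
\tau(X|S)&=\alpha S,\label{reg1}\\
\operatorname{Var}(X|S)&=\frac{\alpha\beta}{1+b}\,(1+aS+bS^2).\label{reg2}
\end{align}
Then $X/\sqrt\alpha$, $Y/\sqrt\beta$ and $S$ have the laws $\mu_{a/\sqrt\alpha,\,b/\alpha}$, $\mu_{a/\sqrt\beta,\,b/\beta}$ and $\mu_{a,b}$, respectively.
\end{theo}

The second theorem is the monotone version, \cite[Theorem 3.2]{EFS}.

\begin{theo}\label{mono}
Let $X,Y$ be monotonically independent as in Subsection \ref{monosetting}, centered, with $\phi(X^2+Y^2)=1$. With $\alpha,\beta,a,b$ as above, suppose that for all bounded continuous $h$
\begin{align*}
\phi(Xh(S))&=\alpha\,\phi(Sh(S)),\\
\phi(Xh(S)X)&=\phi\Big(\Big[\alpha^2S^2+\frac{\alpha\beta}{1+b}(1+aS+bS^2)\Big]h(S)\Big).
\end{align*}
Then $X/\sqrt\alpha$ and $S$ have the laws $\mu_{a/\sqrt\alpha,\,b/\alpha}$ and $\mu_{a,b}$.
\end{theo}

The last two theorems are \cite[Theorems 3.3 and 3.4]{EFS}; the first of them extends a result of \cite{SW1}. We write out two hypotheses that are not stated in \cite{EFS}. One is the integrability needed for the statements to make sense. The other is the bound $0\le X,Y\le1$ in Theorem \ref{beta}, which its conclusion requires.

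\begin{theo}\label{dual}
Let $U,V$ be free, positive and non-degenerate, with $\ker V=0$ and $\tau(V)<\infty$. Put $W=V^{1/2}UV^{1/2}$. Suppose that $V-W\in L^2$ and that
\[
\tau(V-W\,|\,W)=c,\qquad \tau((V-W)^2\,|\,W)=d
\]
for real constants $c,d$. Then $V$ has the law $\nu(\sigma+\theta,\alpha)$ and $U$ has the law $\beta(\sigma,\theta)$, where $\alpha=(d-c^2)/c$, $\sigma=\tau(W)/\alpha$ and $\theta=c/\alpha$.
\end{theo}

\begin{theo}\label{beta}
Let $0\le X,Y\le1$ be free and non-degenerate, and put $W=Y^{1/2}XY^{1/2}$. Suppose that $(1-Y)^{-1}$ and $(1-W)^{-1}$ exist in $L^1$ and that
\[
\tau(1-Y\,|\,W)=c\,(1-W),\qquad\tau((1-Y)^{-1}\,|\,W)=d\,(1-W)^{-1}
\]
for real constants $c,d$. Put $\alpha=\tau(W(1-W)^{-1})$. Then $X$ and $Y$ are free binomial, with the positive parameters
\[
\sigma_X=\frac{(1-c)d\alpha}{cd-1},\quad\theta_X=\frac{(1-c)(d-1)}{cd-1},\quad
\sigma_Y=\sigma_X+\theta_X,\quad\theta_Y=\frac{c(d-1)}{cd-1}.
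\]
\end{theo}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

\begin{proof}
For $z\in\C^+$ put $R=(z-S)^{-1}$, $G=\tau(R)$ and $t=z-1/G$. From $SR=zR-1$ and $\tau(S)=0$ we get
\begin{equation}\label{moments}
\tau(SR)=tG,\qquad\tau(S^2R)=ztG=t+t^2G .
\end{equation}
By \eqref{reg1}, $\tau(XR)=\alpha tG$ and $\tau(RY)=\beta tG$. So Lemma \ref{factor} with $g=Y$ reads $\tau(fRY)=\beta t\,\tau(fR)$. Since $RY=R(z-X)-1$, this means that for every square integrable function $f$ of $X$
\begin{equation}\label{star}
\tau\big(fR(\omega-X)\big)=\tau(f),\qquad\text{where }\ \omega=z-\beta t=\frac1G+\alpha t .
\end{equation}

\emph{The sum.} Taking $f=X$ gives $\tau(XRX)=\omega\,\tau(XR)=\alpha t+\alpha^2t^2G$. Hence, by \eqref{moments},
\[
\tau(XRX)-\alpha^2\tau(S^2R)=\alpha\beta t .
\]
By \eqref{reg2} and \eqref{moments}, the left side also equals $\frac{\alpha\beta}{1+b}(G+atG+bt+bt^2G)$. Therefore
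\begin{equation}\label{sum}
t=G\,(1+at+bt^2),
\end{equation}
and $S$ has the law $\mu_{a,b}$ by Lemma \ref{meixner}.

\emph{The summands.} As $\omega=\alpha z+\beta/G$, we have $\operatorname{Im}\omega\ge\alpha\operatorname{Im}z$. So we may take $f=(\omega-X)^{-1}$ in \eqref{star}, and traciality gives
\begin{equation}\label{transfer}
G_X(\omega)=G,\qquad\text{and hence}\qquad\omega-1/G_X(\omega)=\alpha t .
\end{equation}
Thus at the point $w=\omega/\sqrt\alpha$ the Cauchy transform of $X/\sqrt\alpha$ has the value $\tilde G=\sqrt\alpha\,G$, and $\tilde t=w-1/\tilde G$ equals $\sqrt\alpha\,t$. In these terms \eqref{sum} is
\[
\tilde t=\tilde G\,\Big(1+\frac a{\sqrt\alpha}\,\tilde t+\frac b\alpha\,\tilde t^{\,2}\Big).
\]
The map $z\mapsto w$ is analytic, and it is nonconstant by the bound on $\operatorname{Im}\omega$. So its values fill an open subset of $\C^+$, and Lemma \ref{meixner} shows that $X/\sqrt\alpha$ has the law $\mu_{a/\sqrt\alpha,\,b/\alpha}$.

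This step used only \eqref{reg1} and \eqref{sum}. Since $\tau(Y|S)=\beta S$, it applies to $Y$ with $\alpha$ and $\beta$ exchanged.
\end{proof}

\subsection{Proof of Theorem \ref{mono}}

\begin{proof}
Keep the notation $R,G,t,\omega$, with $\phi$ in place of $\tau$. The first hypothesis and its complex conjugate give $\phi(XR)=\phi(RX)=\alpha tG$. Hence $\phi(RY)=\beta tG$.

Put $L=1/G_Y(z)$ and $u=L(z-Y)^{-1}\Omega-\Omega$. Then $u\perp\Omega$, and $Xu=0$ by \eqref{kill}. So $(z-S)u=(z-Y)u=(Y-z+L)\Omega$, that is,
\[
u=R(Y-z+L)\Omega .
\]
Now $u\perp\Omega$ gives $z-L=\beta t$, so $L=\omega$. Next, $u\perp X\Omega$ gives $\phi(XRY)=\beta t\,\phi(XR)$, which is \eqref{star} for $f=X$. Finally, Muraki's formula is \eqref{transfer}. The preceding proof needs nothing else to identify the laws of $S$ and $X$.
\end{proof}

\subsection{Proof of Theorem \ref{dual}}

\begin{proof}
We use the notation of Lemma \ref{mult}, with $m=\tau(W)=\tau(V)-c$. Write $V=W+(V-W)$. Both $WK^{1/2}$ and $(V-W)K^{1/2}$ lie in $L^2$, so the hypotheses give
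\[
\kappa=k_1+ck_0,\qquad\tau(V^2K)=k_2+2ck_1+dk_0 .
\]
On the other hand, Lemma \ref{mult} gives
\[
\tau(V^2K)=\frac{\kappa-\tau(V)}F=\frac{(k_1+ck_0)(k_2+ck_1)}{k_1}.
\]
Comparing the two expressions,
\[
c\,(k_0k_2-k_1^2)=(d-c^2)\,k_0k_1 .
\]

We have $d-c^2=\tau((V-W-c)^2)>0$. Otherwise $U=1-cV^{-1}$ would be free from itself, hence a scalar. It follows that $c>0$ and $\alpha>0$. By \eqref{CS}, $k_1/k_0=m+\alpha\psi$. So \eqref{Svalues} gives
\[
\St_W(\psi)=\frac1{m+\alpha\psi},\qquad\St_V(\psi)=\frac1{m+c+\alpha\psi},\qquad
\St_U(\psi)=\frac{\St_W(\psi)}{\St_V(\psi)}=1+\frac c{m+\alpha\psi}.
\]
These are the stated laws, and $\sigma+\theta\ge1$ because $\ker V=0$.
\end{proof}

\subsection{Proof of Theorem \ref{beta}}

\begin{proof}
We apply Lemma \ref{mult} with $U=X$ and $V=Y$. Put $\gamma=\tau((1-W)^{-1})=1+\alpha$ and $e=k_0-k_1>0$. Note that $0<m=\tau(X)\tau(Y)<\tau(Y)<1$. Taking traces in the hypotheses gives $0<c<1$ and $\tau((1-Y)^{-1})=d\gamma$, so $d>0$.

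Testing the first hypothesis against $K$ gives $k_0-\kappa=ce$. Hence
\[
\frac z{1-z}=\frac\psi{1-e},\qquad\frac F{1-F}=\frac\psi{1-ce}.
\]
Test the second hypothesis against $K$. Use Lemma \ref{mult} and the identity
\[
\frac1{(1-x)(1-\zeta x)}=\frac1{1-x}+\frac\zeta{1-\zeta}\Big(\frac1{1-x}-\frac1{1-\zeta x}\Big),
\]
with $\zeta=F$ on the left side and $\zeta=z$ on the right side. The result is $(d\gamma-k_0)(1-e)=d(\gamma-k_0)(1-ce)$. This rearranges to
\begin{equation}\label{p}
(d-1)\,\frac{k_1}e=p,\qquad\text{where }\ p=(1-c)d\alpha+(cd-1)\psi .
\end{equation}

Letting $z\to0$ gives $(d-1)m/(1-m)=(1-c)d\alpha>0$, so $d>1$. The variable $W$ is non-degenerate, since otherwise $X=mY^{-1}$ would be free from itself. By \eqref{CS} we then have $k_1/e<m/(1-m)$ for $z<0$. Thus $(cd-1)\psi<0$, which means $cd>1$.

Finally, \eqref{Svalues} and \eqref{p} give $\St_W(\psi)=1+(d-1)/p$ and
\[
\St_Y(\psi)=1+\frac{c(d-1)}{(1-c)(d-1)+p},\qquad
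\St_X(\psi)=\frac{\St_W(\psi)}{\St_Y(\psi)}=1+\frac{(1-c)(d-1)}p .
\]
Dividing the numerators and denominators by $cd-1$ yields the stated parameters.
\end{proof}

\end{document}
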